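\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.8cm]{geometry}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\mO}{\mathscr O}
\newcommand{\mE}{\mathscr E}
\newcommand{\rr}{\varrho}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\setlist[enumerate]{itemsep=2pt,label=\textbf{\roman*)}}

\title{Triple planes with $p_g=q=0$ branched in degree $18$ and $20$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faenzi, Polizzi and Vall\`es divided the general triple planes with $p_g=q=0$ into twelve numerical types, constructed the first seven and left the other five open. We construct triple planes of types VIII and IX, and we show that type XII does not occur.

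We also prove their conjecture on type VII, and show that a surface of type XI would have $(\ZZ/3)^2$ in its first homology group. The existence of types X and XI remains undecided.
\end{abstract}

\section*{Introduction}

Let $X$ be a smooth projective surface and $f\colon X\to\PP^2$ a finite morphism of degree $3$, with branch curve $B$. One calls $f$ a \emph{general triple plane} if $f^*B=2R+R_0$, where $R_0$ is reduced, $R$ is smooth and irreducible, and $R\to B$ is the normalization.

This paper asks which degrees $B$ can have when $p_g(X)=q(X)=0$. Faenzi, Polizzi and Vall\`es \cite[\S 2.2]{FPV} proved that $\deg B=2b$ with $2\le b\le 13$, and that $b$ determines the numerical invariants. They named the twelve cases types I to XII. The last six are the following.
\begin{center}
\begin{tabular}{c|cccccc}
Type & VII & VIII & IX & X & XI & XII\\ \hline
$\deg B$ & 16 & 18 & 20 & 22 & 24 & 26\\
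cusps of $B$ & 66 & 87 & 111 & 138 & 168 & 201\\
$K_X^2$ & $-7$ & $-6$ & $-4$ & $-1$ & 3 & 8
\end{tabular}
\end{center}

Types I to VI go back to Du Val \cite{DV33,DV35}. Type VII was discovered in \cite{FPV}, where it is split into eleven subcases: seven are constructed and the other four are conjectured to be empty. Types VIII to XII are left open there, and we know of no later progress on them. Subsequent papers treat other classes of triple planes: those with nearly split Tschirnhausen bundle \cite{IPR}, normal ones with $\deg B\le10$ \cite{CM25}, and singular rational ones whose branch curve has a point of high multiplicity \cite{CM26}.

\begin{main}
For general triple planes with $p_g=q=0$ the following holds.
\begin{enumerate}
\item Types \emph{VIII} and \emph{IX} exist. In type \emph{VIII}, one can take for $X$ the blow-up at six points of a minimal surface of Kodaira dimension $1$.
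\item Type \emph{XII} does not exist.
\item In type \emph{VII}, only the seven subcases constructed in \cite{FPV} occur.
\item In type \emph{XI}, the surface $X$ must be of general type and $H_1(X,\ZZ)$ must contain $(\ZZ/3)^2$.
\end{enumerate}
\end{main}

If each cusp is counted as two conditions, the expected number of moduli of $B$ up to projectivities is $(b-2)(10-b)$. So \emph{every type with non-negative expected number of moduli exists}. It is natural to guess that there are no others, but we have not been able to exclude types X and XI.

The two constructions use different methods. For type VIII we obtain the Tschirnhausen bundle as the direct image of a line bundle on a special K3 double plane, and the building section comes from an elliptic pencil on that surface. For type IX we give one $\mathfrak S_3$-symmetric example over $\mathbb Q(\sqrt2)$. A smooth non-cyclic triple plane need not be general, see \cite[\S 4]{CM25}, so in both cases we prove generality directly.

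The paper is arranged as follows. Two local lemmas are proved in \S\ref{s:basic}. Parts ii)--iv) of the Main Theorem are proved in \S\ref{s:restr}. Types VIII and IX are constructed in \S\ref{s:VIII} and \S\ref{s:IX}. The Appendix contains the polynomial computations needed for type IX.

\section{Basic material}\label{s:basic}

\subsection{Notation and conventions}

The ground field is $\CC$, projective bundles parametrize quotients, and $\omega$ is a primitive cube root of unity. The sign $\doteq$ means equality up to a non-zero constant. We write $H$ for the pull-back of a line under $f$.

\subsection{Triple covers}

Let $f\colon X\to\PP^2$ be finite of degree $3$, with $X$ normal. We recall some facts from \cite{Mi85,CE96}. One has $f_*\mO_X=\mO\oplus\mE$ with $\mE$ locally free of rank $2$, and we put $b=-c_1(\mE)$, $h=c_2(\mE)$. The cover is determined by its building section $\eta\in H^0(S^3\mE^\vee\otimes\wedge^2\mE)$, which is locally a binary cubic form. Where $\eta\ne0$, the surface $X$ is the zero locus of $\eta$ in $\PP(\mE^\vee)$. Over a zero of $\eta$ it is singular.

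The discriminant of $\eta$ defines the branch divisor $B$, of degree $2b$. The Hessian of $\eta$ defines a scheme $\Sigma$, supported at the points with a single preimage. It is the degeneracy locus of $\eta\colon\mE\otimes\wedge^2\mE\to S^2\mE$. So Riemann--Roch and, when $\Sigma$ is finite, Porteous' formula give
\begin{equation}\label{e:chi}
\chi(\mO_X)=3+\tfrac12b(b-3)-h,\qquad \operatorname{length}\Sigma=3h.
\end{equation}
If $X$ is smooth, then $K_XH=2b-9$ and $p_g(X)=h^0(\mE(b-3))$.

\begin{lemma}\label{l:general}
The surface $X$ is smooth over $\PP^2\setminus\operatorname{Sing}B$. Suppose that $X$ is smooth everywhere. If $\Sigma$ is finite and reduced, or if the ramification divisor $R$ is smooth, then $f$ is general.
\end{lemma}

\begin{proof}
Away from $\Sigma$, the cover is analytically the disjoint union of one sheet and a double cover branched on $B$. There $X$ is smooth exactly where $B$ is not singular. Near a point of $\Sigma$, either $\eta$ vanishes, or $X$ is given by $t^3+ut+v=0$, with $\Sigma=\{u=v=0\}$ and $B=\{4u^3+27v^2=0\}$. Hence $\Sigma\subset\operatorname{Sing}B$, and the first claim follows.

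If $X$ is smooth, each of the two hypotheses says that $u,v$ are local coordinates at every point of $\Sigma$. Then $B$ has only ordinary cusps, so it is irreducible. The local equations show that $R$ is its normalization and that $R_0$ is reduced.
\end{proof}

\begin{lemma}\label{l:double}
Let $(z,\xi)$ be local coordinates on a surface, and let
\[
\Phi=lm^2+\xi m\phi_1+\xi^2\phi_2
\]
be a family of binary cubic forms, where $l,m$ are nowhere zero linear forms. Put $\Delta(z)=\Res(m,\phi_1^2-4l\phi_2)|_{\xi=0}$. Then
\[
\disc\Phi\doteq\xi^2\Res(l,m)^2\Delta \pmod{\xi^3}.
\]
If $\Delta$ has only simple zeros, the normalization of $\{\Phi=0\}$ is smooth over $\xi=0$. It has a single point over each common zero of $\Delta$ and $\Res(l,m)$ on $\xi=0$.
\end{lemma}

\begin{proof}
By covariance it suffices to check the formula when $l,m$ are the two variables, where it is immediate. Now blow up the curve $\Lambda=\{\xi=m=0\}$. The strict transform of $\{\Phi=0\}$ cuts on the exceptional divisor the curve $l\mathsf u^2+\phi_1\mathsf{uv}+\phi_2\mathsf v^2=0$. This is a smooth double cover of $\Lambda$, branched at the zeros of $\Delta$. So the strict transform is smooth along it, and is the normalization there. Every other point over $\xi=0$ is a simple root of $\Phi$.
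\end{proof}

\section{Triple planes of type VII, XI and XII}\label{s:restr}

\subsection{Type VII}

\begin{lemma}\label{l:pencil}
Let $f$ be a smooth triple plane with $p_g=0$. If $M$ is a divisor with $h^0(M)\ge2$ and $h^0(M-H)=0$, then $MH\ge b-2$.
\end{lemma}

\begin{proof}
Suppose $d=MH\le b-3$. Then $H^0(\mE(d))=0$, so every section of $dH$ comes from $\PP^2$. Let $s_0,s_1$ be independent sections of $M$. The norm of $s_0$ is a form of degree $d$ whose pull-back is divisible by $s_0$. Its product with $s_1/s_0$ is therefore a section of $dH$, so $s_1/s_0\in\CC(\PP^2)$. The polar divisor of $s_1/s_0$ is then the pull-back of a curve, and $M-H$ is effective.
\end{proof}

As in \cite[\S 3.7]{FPV}, let $\alpha_1,\alpha_2$ be the numbers of curves contracted by the first two adjunction maps.

\begin{proposition}
The subcases \emph{VII.1a, VII.4a, VII.4c, VII.5a} of \cite[\S 3.7]{FPV} do not occur. Consequently $\alpha_2=\binom{7-\alpha_1}{2}$ for every triple plane of type \emph{VII}, as conjectured there.
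\end{proposition}

\begin{proof}
In these subcases $X$ is a blow-up of $\FF_n$, $\FF_n$, $\PP^2$, $\PP^1\times\PP^1$ respectively, with $n\le3$. The table recalls $H$, in the notation of \cite{FPV}, and defines a divisor $M$.
\[
\begin{array}{c|l|l}
 & H & M\\ \hline
\text{1a} & 5\mathfrak c_0+(\frac52n+6)\mathfrak f-2\sum_1^{14}E_i-E_{15} & \mathfrak f\\[2pt]
\text{4a} & 6\mathfrak c_0+(3n+8)\mathfrak f-3\sum_1^9E_i-2\sum_{10}^{11}E_i-\sum_{12}^{15}E_i & 2\mathfrak c_0+(n+3)\mathfrak f-\sum_1^{10}E_i\\[2pt]
\text{4c} & 12L-4\sum_1^7E_i-3E_8-2\sum_9^{12}E_i-\sum_{13}^{16}E_i & 3L-\sum_1^8E_i\\[2pt]
\text{5a} & 7L_1+7L_2-3\sum_1^{10}E_i-\sum_{11}^{15}E_i & 2L_1+3L_2-\sum_1^{10}E_i
\end{array}
\]
In each row $h^0(M)\ge2$ by counting conditions, and the push-forward of $M-H$ is not effective. Since $MH=5$ and $b=8$, this contradicts Lemma \ref{l:pencil}. In the other seven subcases $(\alpha_1,\alpha_2)$ is $(1,15)$, $(2,10)$, $(3,6)$, $(4,3)$, $(5,1)$, $(6,0)$, $(7,0)$.
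\end{proof}

\subsection{Type XI}

We need a theorem of Zariski \cite{Za31,Li82}. Let $B$ be an irreducible plane curve of degree $6k$ whose singular set $\Sigma$ consists of ordinary cusps. Let $\mathbb L$ be a rank one local system on $U=\PP^2\setminus B$ whose monodromy around $B$ is a primitive sixth root of unity. Then
\[
a:=\dim H^1(U,\mathbb L)=h^1(\mathscr I_\Sigma(5k-3)).
\]
Moreover, if $T$ is the minimal resolution of the sixfold cyclic cover branched on $B$, each primitive character occurs $a$ times in $H^1(T,\CC)$.

The proof below uses an elliptic threefold with discriminant $B$, in the spirit of \cite{CL14}, and the familiar bound on twisted Betti numbers by modular ones, cf.\ \cite{PS10}.

\begin{proposition}
If $f$ is of type \emph{XI}, then $X$ is of general type and $t:=\dim H_1(X,\FF_3)\ge2$.
\end{proposition}

\begin{proof}
We have $\chi(2K_X)=4$ and $K_XH>0$, so $P_2(X)>0$. As $K_X^2>0$, the surface is of general type.

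We first show that $a\ge3$. The curve $B$ has degree $24$ and $168$ cusps, so $e(U)=171$. Over each cusp $T$ has an elliptic curve, whose $H^1$ is the sum of the two primitive characters. So a primitive eigenspace of $H^*(T,\CC)$ has Euler characteristic $171-168=3$, and its part of degree $2$ has dimension $3+2a$. The two primitive eigenspaces of $H^0(K_T)$ are $H^0(\mO(1))$ and $H^0(\mathscr I_\Sigma(17))$, of dimensions $3$ and $3+a$. One of them and the conjugate of the other lie in the same eigenspace of $H^2$. Thus $3+2a\ge6+a$.

Let $P=\PP(\mE^\vee)$ and $M=P\setminus X$. Since $b=12$, the class of $X$ in $P$ is divisible by $3$. The cyclic triple cover of $P$ branched on $X$ is smooth. The $\omega$-eigenspace of its cohomology is $H^*_c(M,\mathbb W)$, for a local system $\mathbb W$ of order $3$. Hence the numbers $\beta_i=\dim H^i_c(M,\mathbb W)$ satisfy $\beta_i=\beta_{6-i}$.

Consider the projection $p\colon M\to\PP^2$. Over $U$, the sheaf $R^1p_!\mathbb W$ is an eigenspace of the $H^1$ of a family of elliptic curves that become cuspidal along $B$, so it is a local system $\mathbb L$ as above. Over a smooth point of $B$ the fibre is $\CC^*$, on which $\mathbb W$ is non-trivial and so acyclic. Over a cusp the fibre is $\CC$. Thus $R^0p_!\mathbb W=0$, $R^1p_!\mathbb W$ is $\mathbb L$ extended by zero, and $R^2p_!\mathbb W$ has finite support. It follows that $\beta_6=\beta_5=0$ and $\beta_4=\dim H^3_c(U,\mathbb L)=a$. Since $e(M)=6-9$, we get $\beta_3=3+2a\ge9$.

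Finally, $\mathbb W$ is defined over $\ZZ[\omega]$ and is trivial modulo $1-\omega$. Therefore
\[
9\le\dim H^3_c(M,\FF_3)=\dim\operatorname{coker}\big(H^2(P,\FF_3)\to H^2(X,\FF_3)\big)\le(7+2t)-1,
\]
because $b_2(X)=7$ and $H$ is not divisible by $3$. So $t\ge2$.
\end{proof}

\subsection{Type XII}

\begin{proposition}
There is no triple plane of type \emph{XII}.
\end{proposition}

\begin{proof}
We would have $b_2(X)=10-K_X^2=2$. The classes $H$ and $K_X$ would span a sublattice of determinant $3\cdot8-17^2=-265$ in a unimodular lattice of rank $2$. But $265$ is not a square.
\end{proof}

This case could also be excluded by Langer's bound on the number of cusps of a plane curve \cite{La03}.

\section{Triple planes of type VIII}\label{s:VIII}

\subsection{A family of double planes}

Identify $\PP^2$ with $\operatorname{Sym}^2\PP^1$. A form of degree $d$ is then a symmetric polynomial in $u,v$ of degree at most $d$ in each variable. Choose $a_1,\dots,a_6\in\CC^*$ with distinct cubes, and put
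\[
p(u)=\prod(u-a_i),\quad \Pi=p(u)p(v),\quad \delta=(u-v)^2,\quad \epsilon=(u-\omega v)(v-\omega u).
\]
The form $\Pi$ defines six lines $L_i$, and $\delta,\epsilon$ define smooth conics. The line $L_i$ meets $\{\epsilon=0\}$ at $n_i=\{a_i,\omega a_i\}$ and $n_i'=\{a_i,\omega^2a_i\}$.

There is a quartic form $\Theta$ such that
\begin{equation}\label{e:Theta}
\Theta=\tfrac12(1-\omega)(u+v)\,p(u)\qquad\text{whenever } v=u\text{ or } v=\omega u.
\end{equation}
Indeed, the condition is linear in $p$. For $p=1$ and $p=u^6$ use multiples of $u+v$ and $(uv)^3(u+v)$. For $p=u,\dots,u^5$ use a combination of $m\delta$ and $m\epsilon$, with $m=1$, $u+v$, $uv$, $uv(u+v)$, $(uv)^2$ respectively.

We replace $\Theta$ by $\Theta+c\,\delta\epsilon$, with $c\in\CC$ general. By \eqref{e:Theta}, the quotient
\[
S=(\Theta^2-\epsilon\Pi)/\delta
\]
is a sextic form.

\begin{lemma}\label{l:sextic}
The curve $S=0$ has ordinary nodes at $n_1,\dots,n_6$ and is smooth elsewhere. It avoids the points $L_i\cap L_j$, and $S|_{L_i}$ is the square of a cubic with distinct roots.
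\end{lemma}

\begin{proof}
On $L_i$ the form $S$ is the square of $\Theta(a_i,v)/(a_i-v)$. As $c$ varies, this cubic changes by multiples of $(a_i-v)\,\epsilon(a_i,v)$, which has distinct roots and does not vanish at $a_j$ for $j\ne i$. This gives the last sentence. Also $S(a_i,a_i)\doteq p'(a_i)^2\ne0$.

On $\{\epsilon=0\}$ we have $S\doteq p(u)^2$, which vanishes only at the $n_i$. At $n_i$ the functions $\epsilon,\Pi$ are local coordinates, and $\Theta=\theta_1\epsilon+\theta_2\Pi+\cdots$, where $\theta_2\ne0$ and $\theta_1$ varies with $c$. The tangent cone has discriminant $1-4\theta_1\theta_2\neq0$.

Finally consider the surface $\{S=0\}\subset\PP^2\times\mathbb A^1_c$. We have $\partial S/\partial c=2\Theta\epsilon$. So a singular point with $\epsilon\neq0$ satisfies $\Theta=\Pi=0$, and $\delta\ne0$ by the first paragraph. It must then lie over some $L_i\cap L_j$. Generic smoothness concludes the proof.
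\end{proof}

Let $\pi\colon\bar Q\to\PP^2$ be the double plane $y^2=S$. Its minimal resolution $Q$ is a K3 surface, with exceptional curves $N_1,\dots,N_6$. Let $\ell$ be the pull-back of a line. The curves
\[
\bar C_i=\{u=a_i,\ (u-v)y=\Theta\},\qquad \bar D=\{u=\omega v,\ (u-v)y=\Theta\}
\]
map isomorphically to $L_i$ and $\{\epsilon=0\}$. Their strict transforms $C_i,D$ are $(-2)$-curves. Over $L_i\cap L_j$, the curves $\bar C_i$ and $\bar C_j$ have opposite non-zero values of $y$. The curves $\bar C_i$ and $\bar D$ meet transversally over $n_i'$, and have distinct tangents at the node over $n_i$. Hence
\[
C_iC_j=C_iN_j=0\quad(i\ne j),\qquad C_iN_i=C_iD=DN_i=1.
\]

\begin{lemma}
The class $\sum C_i+D+\ell$ is divisible by $2$ in $\operatorname{Pic}Q$.
\end{lemma}

\begin{proof}
In the quadratic extension $\CC(u,v,y)$ of $\CC(Q)$ consider
\[
\rho=\frac{\Theta+(u-v)y}{(u-\omega v)\,p(u)}=\frac{(v-\omega u)\,p(v)}{\Theta-(u-v)y}.
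\]
Exchanging $u$ and $v$ inverts $\rho$, so $\psi=(1+\rho)^2/\rho$ lies in $\CC(Q)$. The extension is ramified only along $u=v$, where $\psi=4$. Along any other curve, the orders of $\psi$ and $\rho$ have the same parity.

Apart from the $N_i$, the zeros and poles of $\rho$ lie over $\epsilon\Pi=0$ and the line at infinity. We compute them on $u=a_i$, $u=\omega v$ and $u=\infty$. The order is $-1$ along $C_i$ and $D$, it is $0$ along their images under $y\mapsto-y$, and it is $3$ at infinity. So $\sum C_i+D+\ell+\sum k_iN_i$ is even for some integers $k_i$. Intersecting with $C_i$ shows that $k_i$ is even.
\end{proof}

We can therefore define classes $F,A,Z$ by
\[
2F=\sum(C_i+2N_i)+3D-3\ell,\qquad A=\sum(C_i+N_i)+D-\ell,\qquad Z=\sum(2C_i+N_i).
\]
They satisfy $3A=2F+Z$ and
\[
F^2=FC_i=FN_i=FA=AN_i=0,\quad F\ell=3,\quad A\ell=6,\quad AC_i=-1,\quad A^2=-4.
\]

\begin{lemma}\label{l:K3}
The system $|F|$ defines an elliptic fibration $\mu\colon Q\to\PP^1$. Moreover $|3A|=Z+|2F|$, and $H^0(Q,kA)=0$ if $3\nmid k$.
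\end{lemma}

\begin{proof}
Suppose that $F'^2=0$ and $F'\ell\in\{1,2\}$, and put $n=2/F'\ell$. Then $\ell-nF'$ has square $-2$ and is orthogonal to $\ell$, so it equals $\pm N_i$. Intersecting with $F$ gives $nFF'=3$, so $FF'=3$.

If $F$ were not primitive, $F'=F/3$ would contradict this. If $F$ were not nef, there would be a $(-2)$-curve $\Gamma$ with $F\Gamma=-k<0$ and $\Gamma\ell>0$. The class $F'=F-k\Gamma$ is isotropic and $FF'=k^2>0$. So $F'$ lies in the closure of the positive cone, and $0<F'\ell<3$. This gives $k^2=3$, which is absurd. Thus $F$ is primitive, nef and isotropic, and it defines an elliptic fibration \cite{SD74}.

The divisor $Z$ is contained in fibres and its support is negative definite. Hence $\mu_*\mO(Z)=\mO$ and $|3A|=Z+|2F|$.

Let $G\in|kA|$ with $3\nmid k$. Then $G$ is contained in fibres, and $3G-kZ\sim2kF$ is an integral combination of fibres. The fibre through $C_1$ occurs with a coefficient prime to $3$. So its components outside $Z$ have multiplicity divisible by $3$. There is at least one such component, and it has positive $\ell$-degree. Together with $C_1$ this gives $F\ell\ge4$, a contradiction.
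\end{proof}

\subsection{The projective bundle}

The classes $A$ and $F$ descend to line bundles on $\bar Q$. For a line bundle $M$ on $\bar Q$, the bundle $\pi_*M$ has rank $2$ and $c_1=M\ell-3$, and $\bar Q$ embeds in $\PP(\pi_*M)$.

The two sections of $\pi_*F$ are generically independent, because $F\ell$ is odd and so $\mu$ does not factor through $\pi$. As $c_1(\pi_*F)=0$, they trivialize it. Thus $(\pi,\mu)$ embeds $\bar Q$ in $\PP^2\times\PP^1$, with an equation
\begin{equation}\label{e:32}
g_0+g_1\mu+g_2\mu^2=0,\qquad g_i\in H^0(\mO_{\PP^2}(3)).
\end{equation}

Now put $P=\PP(\pi_*A)$, and write $A$ also for its tautological class. Since $c_1(\pi_*A)=3$, we have $K_P=-2A$. By adjunction $\bar Q\in|2A|$. Let $\zeta$ be its equation. On $Q$ we have $\chi(A)=0$ and $h^0(\pm A)=0$, so
\begin{equation}\label{e:acyclic}
H^i(P,A)=0\quad\text{for all } i.
\end{equation}
Consequently $V=H^0(P,3A)$ restricts isomorphically to $H^0(\bar Q,3A)$. It has a basis $\eta_0,\eta_1,\eta_2$ restricting to $\sigma\mu_0^2$, $\sigma\mu_0\mu_1$, $\sigma\mu_1^2$, where $\sigma$ is an equation of $Z$ and $\mu=\mu_1/\mu_0$.

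\begin{lemma}\label{l:rel}
After rescaling $\zeta$, we have $\eta_0\eta_2-\eta_1^2=\zeta^3$. Every member of $|3A|$ is integral, and the base locus of $|3A|$ is $\mathscr C=\bigcup\bar C_i$.
\end{lemma}

\begin{proof}
A prime divisor of class $iA+j\ell$ has $i\ge0$. It also has $j\ge0$: either it is $\bar Q$, or we can restrict it to $Q$ and intersect with $F$. As $|A|$ is empty, every member of $|3A|$ is prime. In particular $\eta_0\eta_2\ne\eta_1^2$.

The difference vanishes on $\bar Q$. Since $H^0(\bar Q,4A)=H^0(\bar Q,2A)=0$, it is a constant multiple of $\zeta^3$. So the base locus lies in $\bar Q$, where it is $\{\sigma=0\}$.
\end{proof}

\begin{theorem}\label{t:VIII}
A general $X=\{\eta=0\}\in|3A|$ is a general triple plane of type \emph{VIII} with $p_g=q=0$. It is the blow-up at six points of a minimal surface of Kodaira dimension $1$.
\end{theorem}

\begin{proof}
Let $\partial$ be a local generator of the vector fields tangent to the fibres of $P\to\PP^2$. We must show that $X$ is smooth and finite over $\PP^2$, and that $R=\{\eta=\partial\eta=0\}$ is smooth. On $\bar Q$, the functions $y$ and $\partial\zeta$ agree up to a unit. So does $g_1+2g_2\mu$, where $\mu\neq\infty$.

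\smallskip\noindent\emph{Step 1: $X$ is smooth, and $R$ is smooth at the points of $\mathscr C$.}
Along $\bar C_i$, the differential $d\zeta$ vanishes only at the node, and simply. The differential $d\eta$ is proportional to it, because $\sigma$ vanishes doubly on $C_i$. Also $d\eta\neq0$ at the node, because $\sigma$ vanishes simply on $N_i$. So $d\eta/d\zeta$ is a rational section of $A|_{\bar C_i}=\mO(-1)$ whose only pole is simple. It therefore has no zeros, and $d\eta$ vanishes nowhere on $\bar C_i$. By Bertini's theorem $X$ is smooth.

By Lemma \ref{l:sextic}, $\partial\zeta$ has only simple zeros on $\bar C_i$. Hence so does $\partial\eta$, and $R$ is smooth there.

\smallskip\noindent\emph{Step 2: $R$ is smooth at the points of $\bar Q\setminus\mathscr C$.}
By \eqref{e:32} we have $\sum g_i\eta_i=\zeta\lambda$ for some $\lambda\in H^0(P,A+3\ell)$. By symmetry we may work where $\mu\ne\infty$. Off $\mathscr C$, the function $m=\eta_1/\eta_0$ extends $\mu$, and
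\begin{equation}\label{e:local}
\eta_2/\eta_0=m^2+\zeta^3/\eta_0^2 .
\end{equation}
Applying $\partial$ to $\sum g_i\eta_i/\eta_0$ gives $\eta_0\,(g_1+2g_2\mu)\,\partial m=\lambda\,\partial\zeta$ on $\bar Q$. That is,
\begin{equation}\label{e:lambda}
\lambda=(\text{unit})\cdot\sigma\,\partial m\qquad\text{on }\bar Q .
\end{equation}

Along the reduced curve $\{y=0\}$ we have $\partial\zeta=0$, so $\partial m=\partial\mu$ depends only on $\mu$. It is a unit on that curve, because $\mu$ embeds the fibres of $\pi$. So $\lambda$ and $\sigma$ cut the same scheme on $\{y=0\}$. This scheme consists of three points on each $\bar C_i$, each of length $2$.

Since $(A+3\ell)C_i=2$, the section $\lambda$ vanishes on $\bar C_i$. This contributes $1$ to each of those lengths. Every curve on $\bar Q$ meets the ample Cartier divisor $\{y=0\}$, so the divisor of $\lambda$ on $\bar Q$ is reduced.

Off $\mathscr C$, the intersection $X\cap\bar Q$ consists of two general fibres $F_j=\{\mu=t_j\}$, $j=1,2$. They meet the divisor of $\lambda$ transversally. By \eqref{e:local} and \eqref{e:lambda}, near $F_j$ the ideal $(\eta,\partial\eta)$ restricts on $\bar Q$ to $(\mu-t_j,\lambda)$. So $R\cap\bar Q$ consists of reduced points there, and $R$ is smooth at them.

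\smallskip\noindent\emph{Step 3: $X$ is finite over $\PP^2$.}
For $x\in\PP^2$, let $V_x\ne0$ be the space of cubic forms cut by $V$ on the fibre over $x$. If $\dim V_x=1$, all the roots of $\eta$ on this fibre lie in $\mathscr C$. By Step 1 this happens for only finitely many $x$.

Suppose that $V_x$ has dimension $2$ and no base point. By Lemma \ref{l:rel}, the restriction of $\zeta^3$ is a product of two elements of $V_x$. If $\zeta$ restricted to a square $l^2$, then $l^3\in V_x$ and $\partial m$ would vanish at a point of $\{y=0\}$, which is impossible. So $\zeta$ restricts to $l_1l_2$ with distinct factors, and $V_x=\langle l_1^3,l_2^3\rangle$. Then $\partial m$, hence $\lambda$, vanishes on $\pi^{-1}(x)$.

Thus $\dim V_x=3$ off a curve, and a general $\eta$ vanishes on no fibre. We have also shown that if $\dim V_x\le2$, every non-zero cube in $V_x$ has its root on $\bar Q$.

\smallskip\noindent\emph{Step 4: $R$ is smooth off $\bar Q$.}
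Let $\mathscr T\subset P\setminus\bar Q$ be the set where the map given by $V$ is not an immersion along the fibre. Outside $\mathscr T\cup\bar Q$, the space $V$ generates the $1$-jets along the fibres, so $R$ is smooth there by Bertini's theorem.

The functions $\partial m$ and $\partial\zeta$ have no common zero on $\bar Q\setminus\mathscr C$. So by \eqref{e:local} the closure of $\mathscr T$ meets $\bar Q$ only in $\mathscr C$. If it contained a surface, this would cut on $Q$ a divisor supported on $Z$, necessarily of class $iA$ with $i>0$. That is impossible, since the support of $Z$ is negative definite and $3A$ moves. Hence $\dim\mathscr T\le1$.

As $X$ is smooth, a singular point of $R$ is a triple root of $\eta$ on its fibre. If it lies off $\bar Q$, then $\dim V_x=3$ by Step 3, so the point determines $\eta$ up to a scalar. Since $\dim\mathscr T\le1$ and $\dim|3A|=2$, this does not happen for general $\eta$.

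\smallskip\noindent\emph{Step 5: the invariants.}
By Lemma \ref{l:general}, $X\to\PP^2$ is a general triple plane. The sequence $0\to K_P\to A\to K_X\to0$ and \eqref{e:acyclic} give $p_g=q=0$. Moreover $2b-9=K_XH=3A^2\ell=9$. So $b=9$, and $K_X^2=-6$.

The $\bar C_i$ are six disjoint $(-1)$-curves on $X$, and $2K_X=\bar Q|_X=2\sum\bar C_i+F_1+F_2$. After contracting them we have $2K=F_1+F_2$ with $KF_j=0$. So $K$ is nef, has square $0$ and is not numerically trivial.
\end{proof}

\section{Triple planes of type IX}\label{s:IX}

\subsection{The equation}

Put $\rr=\sqrt2$, $\ee=1+\rr$, $s_1=1$, $s_2=1-\rr$ and $J(s)=(s-s_1)(s-s_2)$. Define
\begin{align*}
U&=2(1-r^2)\big(1+(2+\rr)r\big)t+5+(22+14\rr)r+(22+16\rr)r^2+(42+30\rr)r^3+(45+32\rr)r^4,\\
V&=\big(2-(2+\rr)(r+r^2)\big)t+5-(11+7\rr)r+(\rr-1)r^2+(9+6\rr)r^3,\\
\alpha&=8\ee^5\big(2(s-s_2)t^2+\rr\ee^2(s-1)(s-1-2t)\big).
\end{align*}
The product $UV^2$ has no term linear in $r$, so we can write $UV^2=\gamma(r^2,t)+r^3\beta(r^2,t)$. Set
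\[
\Phi(s,w,t)=\alpha\,(w^2-s^3)+\beta w+\gamma=c_3t^3+c_2t^2+c_1t+c_0 .
\]
We regard $\Phi$ as a binary cubic in $t\in\PP^1$. If $t,s,w$ have weights $1,2,3$, it has degree $10$. We will pull it back by the quotient map
\[
\mathbb A^2\to\mathbb A^2/\mathfrak S_3,\qquad s=xy,\quad w=\tfrac12(x^3+y^3).
\]
This map is \'etale off the three lines $x^3=y^3$, and $w^2-s^3=\frac14(x^3-y^3)^2$. We call these lines and the two conics $xy=s_j$ the \emph{special curves}.

The identities \eqref{e:disc}--\eqref{e:res} below are checked by expansion. First,
\begin{equation}\label{e:disc}
(\partial_w\Phi)^2-4\alpha\Phi=32\,\ee^{10}J^2g,\qquad g=g_1g_2,
\end{equation}
where, with $e=s-1$,
\begin{align*}
g_1={}&t^2+(10+8\rr)t+35+28\rr-(22+19\rr)e,\\
g_2={}&(17-12\rr)t^4+(46-32\rr)t^3+(12\rr-13)t^2+(36\rr-56)t+24-16\rr\\
&+\big((\rr-4)t^2-(22+4\rr)t+16\big)e+(23+16\rr)e^2 .
\end{align*}
Next,
\begin{equation}\label{e:g2}
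\disc_e g_2=2(t-2)^2\big((4\rr-5)t^2+(10\rr-8)t+12-8\rr\big),
\end{equation}
so the curve $g_2=0$ is irreducible and its only singularity is a node. Over the special conics,
\begin{equation}\label{e:conics}
\Phi(s_j,w,t)\doteq l_jm_j^2,\qquad
\begin{cases}
l_1=1, & m_1=(\ee^2w+2\ee)t-3-\rr,\\
l_2=2t+\rr, & m_2=t+2\ee^2w+2+\rr.
\end{cases}
\end{equation}
Here $l_1$ is the linear form with root $t=\infty$. Finally,
\begin{equation}\label{e:res}
\Res_t(U,V)\doteq r\,\delta(r),\qquad \Res_t(V,\beta+2r^3\alpha)\doteq J(r^2)^2\,\nu(r),
\end{equation}
where $\alpha,\beta$ are evaluated at $s=r^2$, and
\begin{align*}
\delta={}&(94+67\rr)r^5+(280+197\rr)r^4+(264+182\rr)r^3+(84+62\rr)r^2-(46+25\rr)r-36-27\rr,\\
\nu={}&(r-3+3\rr)\big((29-26\rr)r^4+48(\rr-1)r^3+(34\rr-18)r^2+(48-60\rr)r+9\big).
\end{align*}

We now put $\Phi$ in the form of Lemma \ref{l:double} along the special curves. Along a special line, away from the origin, take coordinates $r,\xi$ with $s=r^2$ and $w=r^3+\xi^2$. Then
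\begin{equation}\label{e:line}
\Phi=UV^2+\xi^2(\beta+2r^3\alpha+\xi^2\alpha),\qquad \Delta\doteq r\,J(r^2)^2\,\delta\,\nu .
\end{equation}
Along $s=s_j$ take the coordinates $w$ and $\xi=s-s_j$. By \eqref{e:disc}, $\Phi$ vanishes doubly on the curve $\xi=m_j=0$. Modulo $\xi$ we have $\alpha\doteq l_j(\partial_wm_j)^2$ and $\partial_w\Phi\doteq l_jm_j\,\partial_wm_j$, and $\partial_wm_j$ does not vanish on that curve. Comparing the discriminants of the quadratic parts in \eqref{e:disc} gives
\begin{equation}\label{e:Dj}
\Delta\doteq\Delta_j(w):=\Res_t\big(m_j,g(s_j,t)\big).
\end{equation}
The polynomial $\Delta_j$ has degree $6$, since $g(s_j,t)$ has degree $6$ and $g(s_1,0)\ne0$.

By Lemma \ref{l:double} we can write $\disc_t\Phi=J^2(w^2-s^3)\,\Psi(s,w)$. Here $\Psi$ has weighted degree at most $34-14=20$, and
\begin{equation}\label{e:restr}
\Psi(r^2,r^3)\doteq\delta^3\nu,\qquad (w^2-s_j^3)\,\Psi(s_j,w)\doteq\Res_t(l_j,m_j)^2\,\Delta_j .
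\end{equation}

The following open conditions are verified in the Appendix.

\begin{lemma}\label{l:comp}\leavevmode
\begin{enumerate}
\item The polynomials $g(s_1,t)$, $g(s_2,t)$ and $rJ(r^2)\delta(r)\nu(r)$ have only simple roots.
\item The part of $\Psi$ of weight $20$ is a non-zero multiple of $s\prod_{k=1}^3(w^2-\lambda_ks^3)$, where the $\lambda_k$ are distinct and different from $0$ and $1$.
\item There are at least $16$ points with $J\cdot(w^2-s^3)\ne0$ at which $\Phi$ is a non-zero cube.
\end{enumerate}
\end{lemma}

By ii), the closure $B\subset\PP^2$ of $\{\Psi(xy,\frac12(x^3+y^3))=0\}$ has degree $20$ and meets the line at infinity in $20$ distinct points. In particular it is reduced. By i) and \eqref{e:restr}, it avoids the origin and the $12$ points where a special line meets a special conic.

The cubic $\Phi$ is irreducible over $\CC(x,y)$. Otherwise, as its discriminant is not a square, it would have exactly one root in this field, and that root would be $\mathfrak S_3$-invariant. Then $\Phi$ would split in $\CC[s,w,t]$ into two factors involving $t$. By \eqref{e:disc}, $g$ would have a multiple factor, which is false.

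\subsection{The triple plane}

\begin{theorem}\label{t:IX}
The normalization $f\colon X\to\PP^2$ of the plane in the field $\CC(x,y)[t]/(\Phi)$ is a general triple plane of type \emph{IX} with $p_g=q=0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the branch divisor is $B$, so $b=10$.}
Homogenize $\Phi$ as a polynomial of degree $10$ in $x,y,t$. Its discriminant has degree $34$, and defines $B$ plus twice the special curves. The branch divisor of $f$ is obtained from this by subtracting twice an effective divisor. A special curve could remain only if $f$ were totally ramified along it. But $\Phi$ has a simple root at a general point of each special curve.

\smallskip\noindent\emph{Step 2: $X$ is smooth over the special curves and the line at infinity.}
Lemma \ref{l:general} applies over the line at infinity, the origin and the $12$ intersection points. Over the remaining points Lemma \ref{l:double} applies, by \eqref{e:line}, \eqref{e:Dj} and Lemma \ref{l:comp} i). It also shows that the $15$ points of the special lines where $\delta=0$ have a single preimage, so they lie in $\Sigma$.

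\smallskip\noindent\emph{Step 3: $H^1(\mO_X)=0$.}
Let $\bar\Gamma$ be a special curve. The simple root of $\Phi$ along $\bar\Gamma$ defines a curve $\Gamma\subset X$ mapping isomorphically to $\bar\Gamma$. Write $f^*\bar\Gamma=\Gamma+\Gamma'$. Comparing the discriminants of $\mO_{\Gamma+\Gamma'}\subset\mO_\Gamma\times\mO_{\Gamma'}$ over $\bar\Gamma$ gives
\[
\Gamma\Gamma'\le\sum_{p\in\bar\Gamma}\big\lfloor\tfrac12(B\cdot\bar\Gamma)_p\big\rfloor .
\]
For a line, the sum equals $5$ by \eqref{e:restr}. For a conic, $\Psi(s_j,w)$ has degree $6$ and exactly one multiple root, of multiplicity at most $3$. The six points over this root contribute $6$. The points at infinity have total multiplicity $40-36=4$, so they contribute at most $2$. In all five cases $\Gamma^2=\bar\Gamma^2-\Gamma\Gamma'\ge-4$.

At each of the $12$ intersection points $\Phi$ has a unique simple root, so the two corresponding curves $\Gamma$ meet over it. The sum of the five rational curves $\Gamma$ therefore has square at least $-20+24>0$. The Albanese map of a resolution of $X$ contracts these curves, so it is constant by the Hodge index theorem. Hence $H^1(\mO_X)=0$.

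\smallskip\noindent\emph{Step 4: $\Sigma$ is reduced and $\chi(\mO_X)=1$.}
The scheme $\Sigma$ is finite, because $B$ is reduced. By Step 2 and Lemma \ref{l:comp} iii), it contains at least $15+6\cdot16=111$ points. So $h\ge37$ by \eqref{e:chi}. On the other hand, Step 3 gives $1\le\chi(\mO_X)=38-h$. Thus $h=37$, $\chi(\mO_X)=1$, and $\Sigma$ consists of $111$ reduced points.

\smallskip\noindent\emph{Step 5: $X$ is smooth.}
Let $\mathscr U\subset\mathbb A^2$ be the complement of the special curves. By Step 1, $\Phi$ is the building section of $f$ over $\mathscr U$. It vanishes at no point of $\mathscr U$, since the Hessian is quadratic in $\Phi$ and $\Sigma$ is reduced. So $f^{-1}(\mathscr U)$ is \'etale over the surface
\[
Y=\{\Phi=0\}\subset\mathbb A^2_{s,w}\times\PP^1 .
\]
By \eqref{e:line}, the roots of $\nu$ give five singular points of $Y$ with $w^2=s^3$ and $J\ne0$. It therefore suffices to show that $Y$ has at most five singular points with $J\ne0$.

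Let $(s_0,w_0,t_0)$ be one of them, and let $\mathfrak m$ be the ideal of $(s_0,t_0)$. By \eqref{e:disc} we have $g\in\mathfrak m^2$. In particular $t_0\ne\infty$, since the coefficient of $t^6$ in $g$ is a non-zero constant. If $(s_0,w_1,t_0)$ is a second singular point, then
\[
\Phi=\Phi_0(w-w_1)^2+\Phi'(w-w_0)(w-w_1)+\Phi_1(w-w_0)^2,\qquad \Phi_0,\Phi_1\in\mathfrak m^2 .
\]
So $g$ is a unit times $\Phi'^2$ modulo $\mathfrak m^4$, and the curve $g=0$ has delta invariant at least $2$ at $(s_0,t_0)$. A third singular point would force $g\in\mathfrak m^4$, which is impossible because $g(s,t_0)$ has degree $3$.

Hence the number of singular points in question is at most the sum of the delta invariants of the affine curve $g=0$. This sum is at most $5$. Indeed $g_1=0$ is smooth, $g_2=0$ has one node, and $g_2$ restricts on $g_1=0$ to a non-zero polynomial of degree at most $4$ in $t$.

\smallskip
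By Lemma \ref{l:general} the triple plane is general, and Steps 3 and 4 give $p_g=q=0$.
\end{proof}

\section*{Appendix: Proof of Lemma \ref{l:comp}}

All the polynomials involved have coefficients in $\ZZ[\rr]$. We reduce them modulo the primes $\mathfrak p_\pm=(23,\rr\mp5)$, whose residue field is $\FF_{23}$. The computations were done by hand, and can be repeated from the definitions of $U$, $V$ and $\alpha$ alone.

\medskip\noindent\textbf{i)} Modulo $\mathfrak p_-$ we have $s_2=6$, and
\begin{align*}
g(s_1,t)&\doteq(t-2)(t-5)(t^4-3t^3+11t^2+5t+13),\\
g(s_2,t)&\doteq(t^2-7t+7)(t^4-3t^3-9t^2-2t+3),\\
\delta&\doteq r^5-7r^4-4r^3+8r^2-3r-9,\\
\nu&\doteq(r+5)(r^4+6r^3+2r^2+10r+7).
\end{align*}
No degree drops. Euclid's algorithm shows that the first two polynomials and $r(r^2-1)(r^2-6)\delta\nu$ are squarefree.

\medskip\noindent\textbf{ii)} Modulo $\mathfrak p_+$, the part of weight $10$ of $2\Phi(s,w,t/2)$ is
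\[
s^2w\,t^3+(8s^4-7sw^2)\,t^2-8s^3w\,t+10s^2w^2+s^5 .
\]
Its discriminant is a non-zero multiple of
\[
s^4(w^2-s^3)\cdot s\,(w^6+8s^3w^4-4s^6w^2+2s^9).
\]
The cubic $\lambda^3+8\lambda^2-4\lambda+2$ has discriminant $-5$ in $\FF_{23}$, and does not vanish at $0$ or $1$.

\medskip\noindent\textbf{iii)} Put $k_0=c_2^2-3c_1c_3$ and $k_1=c_1c_2-9c_0c_3$, which have degree $4$ in $w$. Let $\theta(s)=\Res_w(c_2,c_3)$, and define $\hat\delta$ by $\hat\delta(r^2)=\delta(r)\delta(-r)$. Modulo $\mathfrak p_+$ we have $s_2=-4$, and
\begin{align*}
\theta&\doteq(s-1)^3(s+4)(s-2)(s+7)(s^2+9s-2),\\
\hat\delta&\doteq(s-3)(s-6)(s^3+3s^2+9s-4),\\
\Res_w(k_0,k_1)&\doteq s\,(s-1)^3(s+4)^4\,\theta\,\hat\delta^{\,2}\,\varphi,
\end{align*}
where
\begin{align*}
\varphi={}&s^{16}+10s^{15}-7s^{14}+3s^{13}-10s^{12}-2s^{11}-7s^{10}-2s^9\\
&-5s^8-10s^7-8s^6-7s^5+9s^3+7s^2+2s-8 .
\end{align*}
Euclid's algorithm shows that $\varphi$ is squarefree and prime to $s\,\theta\,\hat\delta$. By Hensel's lemma, its roots lift to $16$ distinct roots $s_0$ of $\Res_w(k_0,k_1)$ in characteristic zero, at which $sJ\theta\hat\delta\ne0$.

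The leading coefficient of $k_0$ is a non-zero constant times $(s-s_2)^2$. So for each $s_0$, the polynomials $k_0$ and $k_1$ have a common root $w_0$. At $(s_0,w_0)$ we have $c_3\ne0$, since otherwise $c_2=0$ and $\theta(s_0)=0$. Thus $k_0=k_1=0$ means that $\Phi(s_0,w_0,t)$ is a non-zero cube. Finally $w_0^2\ne s_0^3$, because $UV^2$ is a cube only where $r\delta(r)=0$. \qed

\begin{thebibliography}{CM26}
\bibitem[CE96]{CE96} G. Casnati, T. Ekedahl, \emph{Covers of algebraic varieties I}, J. Algebraic Geom. 5 (1996).
\bibitem[CM25]{CM25} C. Ciliberto, R. Miranda, \emph{Non-cyclic triple planes with branch curve of degree at most 10}, arXiv:2512.07965.
\bibitem[CM26]{CM26} C. Ciliberto, R. Miranda, \emph{Constructions for rational multiple planes}, arXiv:2603.21818.
\bibitem[CL14]{CL14} J. I. Cogolludo-Agust\'in, A. Libgober, \emph{Mordell--Weil groups of elliptic threefolds and the Alexander module of plane curves}, J. Reine Angew. Math. 697 (2014).
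\bibitem[DV33]{DV33} P. Du Val, \emph{On triple planes having branch curves of order not greater than twelve}, J. London Math. Soc. 8 (1933).
\bibitem[DV35]{DV35} P. Du Val, \emph{On triple planes whose branch curves are of order fourteen}, Proc. London Math. Soc. 39 (1935).
\bibitem[FPV]{FPV} D. Faenzi, F. Polizzi, J. Vall\`es, \emph{Triple planes with $p_g=q=0$}, Trans. Amer. Math. Soc. 371 (2019), 589--639; arXiv:1605.02102.
\bibitem[IPR]{IPR} N. Istrati, P. Pokora, S. Rollenske, \emph{Special triple covers of algebraic surfaces}, arXiv:2202.12523.
\bibitem[La03]{La03} A. Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. 86 (2003).
\bibitem[Li82]{Li82} A. Libgober, \emph{Alexander polynomial of plane algebraic curves and cyclic multiple planes}, Duke Math. J. 49 (1982).
\bibitem[Mi85]{Mi85} R. Miranda, \emph{Triple covers in algebraic geometry}, Amer. J. Math. 107 (1985).
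\bibitem[PS10]{PS10} S. Papadima, A. Suciu, \emph{The spectral sequence of an equivariant chain complex and homology with local coefficients}, Trans. Amer. Math. Soc. 362 (2010).
\bibitem[SD74]{SD74} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).
\bibitem[Za31]{Za31} O. Zariski, \emph{On the irregularity of cyclic multiple planes}, Ann. of Math. 32 (1931).
\end{thebibliography}

\end{document}
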